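\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\epsilon}
\newcommand{\scalar}[1]{\langle #1 \rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Optimal Stability for Gaussian Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that origin-symmetric convex sets $K,L\subset\R^n$ satisfy
$\gamma(K\cap L)-\gamma(K)\gamma(L)\ge c\,W/\log(e/W)$, where $W$ is the inner product of their second-order Hermite coefficients and $c>0$ is universal. This is best possible, and closes the logarithmic gap left by De--Nadimpalli--Servedio. One of the two sets need only be centered. For arbitrary centered convex sets we prove the same bound with $\log^2$, a multiplicative estimate of optimal order, and an extension of Royen's monotonicity in the correlation parameter.
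\end{abstract}

\section{Introduction}

Royen's Gaussian Correlation inequality \cite{Royen,LM} states that $\gamma(K\cap L)\ge\gamma(K)\gamma(L)$ for origin-symmetric convex $K,L\subset\R^n$, where $\gamma$ is the standard Gaussian measure. This note concerns the size of the deficit.

We write $\scalar{M,M'}=\tr M^*M'$, and $\|\cdot\|$ for the Hilbert--Schmidt norm of matrices and tensors. The letters $c,C$ denote positive universal constants. All log-concave functions $f:\R^n\to[0,1]$ are assumed to have positive integral. We call $f$ \emph{centered} if $\int xf\,d\gamma=0$, and set $\check f(x)=f(-x)$ and
\[
\I(f):=\int(\Id-x\otimes x)\,f(x)\,d\gamma(x).
\]
If $f$ is centered and log-concave, then $\I(f)=\int f\,d\gamma\cdot(\Id-\Gamma_f)\ge0$, where $\Gamma_f$ is the covariance of the probability measure proportional to $f\gamma$. Let $\gamma_\rho$ be the law of a pair of standard Gaussian vectors in $\R^n$ with cross-covariance $\rho\,\Id$. Given $f_1,f_2$, put
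\[
F(\rho):=\int f_1(x_1)f_2(x_2)\,d\gamma_\rho,\qquad
\Delta(f_1,f_2):=F(1)-F(0),\qquad
W:=\scalar{\I(f_1),\I(f_2)}.
\]
For indicators, $\Delta=\gamma(K\cap L)-\gamma(K)\gamma(L)$. The number $W$ is twice the inner product of the degree-two Hermite components of $f_1$ and $f_2$. In particular $W\le\frac12$.

\begin{thm}[Optimal Quantitative Gaussian Correlation]\label{thm:main}
Let $f_1,f_2:\R^n\to[0,1]$ be centered and log-concave. If \textbf{at least one of them is even}, then
\begin{equation}\label{eq:main}
\Delta(f_1,f_2)\ge c\,\frac{W}{\log(e/W)} .
\end{equation}
\textbf{Without any evenness assumption},
\begin{equation}\label{eq:centered}
\Delta(f_1,f_2)+\Delta(f_1,\check f_2)\ge c\,\frac{W}{\log(e/W)}
\qquad\text{and}\qquad
\Delta(f_1,f_2)\ge c\,\frac{W}{\log^2(e/W)} .
\end{equation}
The right-hand sides are read as $0$ when $W=0$.
\end{thm}

The closest earlier result is due to De, Nadimpalli and Servedio \cite{DNS}. They proved $\Delta\ge cW/\log^2(e/W)$ in the origin-symmetric case, and showed by an example that at most one of the two logarithms can be removed. Inequality (\ref{eq:main}) removes it, and gives the exact analogue of Talagrand's inequality for increasing subsets of the discrete cube \cite{Talagrand}. Optimality is already visible on the line. For $K=[-1,1]$ and $L=[-R,R]$ with $R\ge1$, we have $W\simeq Re^{-R^2/2}$ and $\Delta\simeq R^{-1}e^{-R^2/2}$, so $\Delta\simeq W/\log(e/W)$.

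Since $\Delta$ and $W$ are bilinear and $x/\log(e/x)$ is convex, (\ref{eq:main}) extends by integration over level sets to even quasi-concave functions with values in $[0,1]$.

Milman \cite{Milman} derived Royen's inequality from a version of the inverse Brascamp--Lieb inequality of Nakamura and Tsuji \cite{NT1}. This led to its extension to centered convex sets, together with the equality case \cite{NT2} (see also \cite{Ammari}), and to the inequality $\gamma(K)\gamma(L)\le\gamma(K\cap L)\gamma(K+L)$ of Milman--Nakamura--Tsuji \cite{MNT}. The latter also bounds the deficit, in a way that is not comparable with ours. For instance, it gives no gain for two non-parallel slabs, whereas $W>0$ unless the slabs are orthogonal.

\subsection{Symmetry assumption}

We shall use the following form of Royen's theorem \cite{Royen} (see \cite[Section 3.3]{Milman}):
\begin{equation}\label{eq:Royen}
f_1,f_2\text{ even, bounded and log-concave}\ \Longrightarrow\ F\text{ is non-decreasing on }[0,1].
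\end{equation}
This fails for centered functions. Take $f_1(x)=e^{a(x-a)}\mathbf 1_{\{x\le a\}}$ with $a=\sqrt{2/\pi}$, and $f_2=\mathbf 1_{[-\eps,\eps]}$. As $\eps\to0$, the ratio $F(\rho)/\int f_2\,d\gamma$ tends to $\int f_1(\sqrt{1-\rho^2}\,x)\,d\gamma$. This exceeds $f_1(0)$ for $\rho<1$ close to $1$, because $f_1''(0)>0$. Monotonicity is restored by minimizing over exponential tilts.

\begin{thm}[Monotonicity without symmetry]\label{thm:mono}
For \textbf{arbitrary} log-concave $f_1,f_2:\R^n\to[0,1]$, the function
\[
F_*(\rho):=\inf_{\theta\in\R^{2n}}\int f_1(x_1)f_2(x_2)\,e^{\scalar{\theta,x}}\,d\gamma_\rho(x)
\]
is non-decreasing on $[0,1]$.
\end{thm}

For even functions $F_*=F$. For centered functions $F_*(0)=F(0)$ by Jensen's inequality, and $F_*(1)\le F(1)$. So the comparison of the endpoints recovers the inequality $\Delta\ge0$ of \cite{NT2}. The intermediate values will give the following substitute for (\ref{eq:Royen}).

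\begin{proposition}\label{prop:quasi}
There is a universal $c_*>0$ with the following property. If $f_1,f_2:\R^n\to[0,1]$ are centered and log-concave and $F(1)\le e^{c_*}F(0)$, then
\[
F(\rho)-F(0)\le C\,\Delta(f_1,f_2)\qquad\text{for all }\rho\in[0,\tfrac12].
\]
\end{proposition}

\subsection{Sets of small measure}

For centered log-concave $f_1,f_2$, define
\[
H:=\log\frac1{F(0)},\qquad w:=\frac{W}{F(0)}=\scalar{\Id-\Gamma_{f_1},\Id-\Gamma_{f_2}}.
\]
Lemma \ref{lem:u} below shows that $w\le2H$. Consequently Theorem \ref{thm:main} never improves on $F(0)$ by more than a constant factor. When $w$ is large, the true gain is exponential.

\begin{thm}[Multiplicative Gaussian Correlation]\label{thm:mult}
Let $f_1,f_2:\R^n\to[0,1]$ be centered and log-concave, with $H>0$. Then
\[
\int f_1f_2\,d\gamma\ \ge\ \exp\Big(c\,\frac{w^2}{H}\Big)\int f_1\,d\gamma\int f_2\,d\gamma .
\]
\end{thm}

The exponent is of optimal order. Let $K=\{|x|^2\le(1-\eps)n\}$ and $L=\{|x|^2\le n/2\}$, with $n^{-1/2}\le\eps\le\frac12$. Then $w\ge\eps n/2$ and $H\le Cn$, while $\log(F(1)/F(0))=-\log\gamma(K)\le C\eps^2n\le C'w^2/H$.

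\subsection{A Taylor formula with a positive kernel}

For a pair of \emph{convex} functions, $F''$ is an average of inner products of Hessians and is therefore non-negative. This is the mechanism behind Hu's correlation inequality \cite{Hu}. For log-concave functions $F''$ has no sign. Our main tool says that a non-negative analytic kernel can nevertheless be used in its place, at the price of an exponent slightly larger than $1$.

\begin{thm}\label{thm:kernel}
There are universal constants $\rho_0\in(0,\frac18]$ and $C_0$ with the following property. For all centered log-concave $f_1,f_2:\R^n\to[0,1]$ there is a function $G$, holomorphic on $\{|z|<\frac12\}$ and non-negative on $(-\frac12,\frac12)$, such that $|G|\le1/e$, $G(0)\ge W/16$, and
\[
F(\pm\rho)-F(0)\ge2\int_0^\rho(\rho-x)\,G(\pm x)^{1+C_0\rho x}\,dx\qquad\text{for all }\rho\in(0,\rho_0].
\]
\end{thm}

\begin{lemma}\label{lem:complex}
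Let $G$ be holomorphic on $\{|z|<\frac12\}$ and non-negative on $(-\frac12,\frac12)$, with $|G|\le1/e$ and $G(0)=e^{-\lambda}>0$. Assume that
\[
\int_0^\rho(\rho-x)\,G(x)^{1+C_0\rho x}\,dx\le\delta\qquad\text{for all }\rho\in(0,\rho_0].
\]
Then $\delta\ge c\,G(0)/\lambda^2$. If $G$ is even, then $\delta\ge c\,G(0)/\lambda$.
\end{lemma}

Let us deduce Theorem \ref{thm:main}. We may assume that $W>0$. The two deficits in (\ref{eq:centered}) are non-negative, and the pairs $(f_1,f_2)$ and $(f_1,\check f_2)$ have the same $W$ and $F(0)$.

From $w\le2H$ we get $W\le2F(0)H\le C\sqrt{F(0)}$. Hence $H\le C\log(e/W)$, and so $F(0)\ge cW/\log(e/W)$. A pair which violates the hypothesis of Proposition \ref{prop:quasi} therefore has deficit at least $c_*F(0)\ge cW/\log(e/W)$, which suffices for either inequality in (\ref{eq:centered}).

If $(f_1,f_2)$ satisfies that hypothesis, then by Theorem \ref{thm:kernel} we may apply Lemma \ref{lem:complex} to $G$ with $\delta=C\Delta(f_1,f_2)$. This gives the second inequality in (\ref{eq:centered}). If both pairs satisfy it, then by convexity of $y\mapsto y^{1+C_0\rho x}$ the lemma applies to the even function $\frac12(G(z)+G(-z))$, with $\delta=C(\Delta(f_1,f_2)+\Delta(f_1,\check f_2))$. This gives the first inequality. Finally, the two deficits coincide when one of the functions is even, and (\ref{eq:main}) follows.

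\section{Proof of Theorem \ref{thm:kernel}}\label{sec:kernel}

The proof has four steps.
\begin{enumerate}
\item We construct $G$ from the Hessians of the logarithms of the heat evolutions of $f_1,f_2$.
\item Given $\rho$, we construct two processes $a_1(s),a_2(s)$ of positive semi-definite matrices, for $s\in[0,\rho]$.
\item We show that
\begin{equation}\label{eq:step3}
\log\frac{F(\rho)}{F(0)}\ge\frac12\int_0^\rho(\rho-s)\,\E\scalar{a_1(s),a_2(s)}\,ds .
\end{equation}
\item We show that for $0<\tau\le\rho\le\rho_0$,
\begin{equation}\label{eq:step4}
F(0)\,\E\scalar{a_1(\tau),a_2(\tau)}\ge4\,G(\tau)^{1+C_0\rho\tau}.
\end{equation}
\end{enumerate}
Since $F(\rho)-F(0)\ge F(0)\log(F(\rho)/F(0))$, this proves the theorem with the sign $+$. Replacing $f_2$ by $\check f_2$ reflects both $F$ and $G$, and gives the other sign.

Step (2) is a variant of Eldan's stochastic localization \cite{Eldan} in which two measures are made to share their barycenter. The entropy estimate in step (3) is of the type used by Eldan and Mikulincer \cite{EM}. The varying exponent in step (4) is borrowed from reverse hypercontractivity, which Keller, Mossel and Sen \cite{KMS} applied to Talagrand's inequality.

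\subsection{Two lemmas}

Let $P_tf(y)=\int f(y+\sqrt t\,z)\,d\gamma(z)$. A dot denotes contraction of tensors, and $D(\cdot)$ is relative entropy with respect to $\gamma$.

\begin{lemma}\label{lem:u}
Let $f:\R^n\to[0,1]$ be log-concave and $u(t,\cdot)=-\log P_tf$. For $t\in[\frac12,1]$ and symmetric matrices $M,M'$,
\begin{gather*}
|\nabla u|\le2\sqrt u,\qquad 0\le t\,\nabla^2u\le\Id,\qquad t\,\|\nabla^2u\|\le2\sqrt u,\qquad\|\nabla^3u\|\le C\sqrt u,\\
|\nabla^3u\cdot M|\le C\|M\|,\qquad|\scalar{\nabla^4u\cdot M,M'}|\le C\|M\|\|M'\| .
\end{gather*}
Moreover, the matrix field $m(t):=e^{-u(t)}\nabla^2u(t)$ satisfies
\begin{equation}\label{eq:m}
\tfrac12P_{t-1/2}\,m(\tfrac12)\le m(t)\le P_{t-1/2}\,m(\tfrac12).
\end{equation}
\end{lemma}

For centered $f$ we have $\nabla u(1,0)=0$, $\nabla^2u(1,0)=\Id-\Gamma_f$ and $m(1,0)=\I(f)$. In particular the third estimate gives $w\le4\sqrt{u_1(1,0)u_2(1,0)}\le2H$, where $u_i$ corresponds to $f_i$.

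\begin{proof}
Fix $(t,y)$, and let $Z$ have law $\mu=e^{u(t,y)}f(y+\sqrt t\,\cdot)\,\gamma$. Then $D(\mu)\le u(t,y)$. Denote by $\Gamma,\kappa_3,\kappa_4$ the covariance and the third and fourth cumulants of $Z$. The identity
\[
u(t,y+\sqrt t\,e)=u(t,y)+\tfrac12|e|^2-\log\E e^{\scalar{e,Z}}
\]
gives $\sqrt t\,\nabla u=-\E Z$, $t\nabla^2u=\Id-\Gamma$, $t^{3/2}\nabla^3u=-\kappa_3$ and $t^2\nabla^4u=-\kappa_4$.

By the Brascamp--Lieb variance inequality \cite{BL}, $\mu$ has Poincar\'e constant at most $1$. Hence $\Gamma\le\Id$, and $q_M=\scalar{M(Z-\E Z),Z-\E Z}$ has variance at most $4\|M\|^2$. The two estimates involving $M$ follow from
\[
\scalar{\kappa_3\cdot M,e}=\Cov(q_M,\scalar{e,Z}),\qquad
\scalar{\kappa_4\cdot M,M'}=\Cov(q_M,q_{M'})-2\tr M\Gamma M'\Gamma .
\]
Comparison with the Gaussian of the same mean and covariance gives $D(\mu)\ge\frac12|\E Z|^2+\frac14\|\Id-\Gamma\|^2$. This proves the first three estimates.

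For the fourth, let $\mu_s=e^{-V}\gamma$ be the Ornstein--Uhlenbeck evolution of $\mu$ at time $s>0$. The function $V$ is convex by Pr\'ekopa's theorem, and the third cumulant of $\mu_s$ is $T=e^{-3s}\kappa_3$. Let $q_k$ be the quadratic function associated as above with $\mu_s$ and the matrix $T\cdot e_k$, with its mean subtracted. Since $\int\partial_kq_k\,d\mu_s=0$, integration by parts gives
\[
\|T\|^2=\sum_k\int z_kq_k\,d\mu_s=-\sum_k\int q_k\,\partial_kV\,d\mu_s\le2\|T\|\Big(\int|\nabla V|^2d\mu_s\Big)^{1/2}.
\]
De Bruijn's identity now yields $D(\mu)=\int_0^\infty\!\int|\nabla V|^2d\mu_s\,ds\ge\|\kappa_3\|^2/24$.

Finally, $\partial_tu=\frac12(\tr\nabla^2u-|\nabla u|^2)$ implies
\[
\Big(\partial_t-\frac12\sum_k\partial_k^2\Big)m=-e^{-u}(\nabla^2u)^2,
\]
and the right-hand side lies between $-m/t$ and $0$. So $m$ is a bounded subsolution and $tm$ a bounded supersolution of the heat equation, which gives (\ref{eq:m}).
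\end{proof}

\begin{lemma}\label{lem:Q}
Let $h:\R^N\to[0,1]$ have positive integral, and let $Z$ be a centered Gaussian vector with covariance between $\frac14\Id$ and $\Id$. Put $Q(z)=\E h(z+Z)$ and $\ell=-\log Q$. Then, for symmetric $M$ with $\|M\|_{\rm op}\le1$,
\[
|\nabla Q|\le CQ\sqrt\ell,\qquad|\scalar{M,\nabla^2Q}|\le CQ\,(\ell+\|M\|^2).
\]
\end{lemma}

\begin{proof}
After a linear change of variables we may take $Z$ standard. The probability measure $\mu=h(z+\cdot)\gamma/Q$ has $D(\mu)\le\ell$. Also $\nabla Q/Q=\int x\,d\mu$ and $\nabla^2Q/Q=\int(x\otimes x-\Id)\,d\mu$. Apply the inequality $\int\phi\,d\mu\le D(\mu)+\log\int e^\phi d\gamma$ to linear $\phi$, and to $\phi=\pm\frac14\scalar{M,x\otimes x-\Id}$, for which $\log\int e^\phi d\gamma\le\|M\|^2/8$.
\end{proof}

\subsection{Step (1): the kernel}

Let $u_i,m_i$ be associated with $f_i$ as in Lemma \ref{lem:u}, and set
\[
h(z_1,z_2):=\tfrac1{16}\scalar{m_1(\tfrac12,z_1),m_2(\tfrac12,z_2)} .
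\]
At $t=\frac12$ we have $\|m_i\|\le4\sqrt{u_i}\,e^{-u_i}\le4e^{-1/2}e^{-u_i/2}$. Hence
\begin{equation}\label{eq:h}
0\le h(z_1,z_2)\le e^{-1}\sqrt{P_{1/2}f_1(z_1)\,P_{1/2}f_2(z_2)} .
\end{equation}
For $|x|<\frac12$ let $G(x):=\E h(Z_1,Z_2)$, where $(Z_1,Z_2)$ is centered Gaussian with $\Cov Z_i=\frac12\Id$ and cross-covariance $x\,\Id$. Expanding the $m_i(\frac12)$ in Hermite polynomials gives $G(x)=\sum_kb_k(2x)^k$, and $\sum_k|b_k|\le1/e$ by Cauchy--Schwarz. This defines the holomorphic extension. By (\ref{eq:m}),
\[
G(0)\ge\tfrac1{16}\scalar{m_1(1,0),m_2(1,0)}=W/16 .
\]

\subsection{Step (2): localization with a common barycenter}

Fix $\rho\le\frac18$. For $s\in[0,\rho]$ write $t=1-s$ and $r=\rho-s$, so that $0\le r\nabla^2u_i(t)\le\frac18\Id$. Throughout, $\{i,j\}=\{1,2\}$. The equation
\[
x=y_i-r\nabla u_i(t,y_i)
\]
has a unique solution $y_i=y_i(s,x)$, which is smooth in $(s,x)$. Evaluating $u_i$ and its derivatives at $(t,y_i)$, define
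\[
\xi_i=\nabla u_i,\quad a_i=\nabla^2u_i,\quad J_i=(\Id-ra_i)^{-1},\quad A_i=a_iJ_i,\quad\Phi_i=u_i-\frac r2|\xi_i|^2,\quad v=u_1+u_2 .
\]
Note that $J_i=\Id+rA_i=\partial y_i/\partial x$ and $0\le A_i\le2\,\Id$. For $r>0$ we have $\Phi_i(s,x)=\max_y\{u_i(t,y)-|y-x|^2/2r\}$. Differentiating, we obtain
\begin{equation}\label{eq:Phi}
\partial_s\Phi_i=-\tfrac12\tr a_i,\qquad\nabla\Phi_i=\xi_i,\qquad\nabla^2\Phi_i=A_i,\qquad\nabla^3\Phi_i=\nabla^3u_i(J_i\,\cdot,J_i\,\cdot,J_i\,\cdot).
\end{equation}
(The first identity is a finite-dimensional form of Wetterich's flow equation \cite{Wetterich}.)

Let $B$ be a standard Brownian motion in $\R^n$, and let $X$ solve
\[
dX=\sigma\,dB,\qquad X_0=0,\qquad\sigma:=(\Id+rA_1+rA_2)^{-1}.
\]
The coefficient $\sigma$ is Lipschitz in $x$, and $0\le\sigma\le\Id$. From now on everything is evaluated at $(s,X_s)$. Because the $f_i$ are centered, at $s=0$ we have
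\begin{equation}\label{eq:initial}
y_i=\xi_i=0,\qquad v=\Phi_1+\Phi_2=H,\qquad\scalar{a_1,a_2}=w .
\end{equation}
By It\^o's formula and (\ref{eq:Phi}),
\begin{align}
d\Phi_i&=\scalar{\sigma\xi_i,dB}+\tfrac12\tr(A_i\sigma^2-a_i)\,ds,\label{eq:dPhi}\\
d\xi_i&=A_i\sigma\,dB+\beta_i\,ds,\qquad\beta_i:=\tfrac12J_i(\nabla^3u_i\cdot E_i),\qquad E_i:=J_i\sigma^2J_i-\Id .\label{eq:dxi}
\end{align}
Since $J_i\sigma=\Id-rA_j\sigma$, Lemma \ref{lem:u} gives
\begin{equation}\label{eq:bounds}
|\xi_i|+\|a_i\|+\|A_i\|+\|E_i\|+|\beta_i|\le C\sqrt v,\qquad\|\sigma-\Id\|+\|J_i^{-1}-\Id\|\le C\rho\sqrt v .
\end{equation}
We write $O(b)$ for a scalar or vector of norm at most $Cb$. By (\ref{eq:bounds}),
\[
\tr(A_i\sigma^2-a_i)=\scalar{A_i,\sigma^2-J_i^{-1}}=O(\rho v),\qquad\sigma\xi_i=\xi_i-r\sigma(A_1+A_2)\xi_i=\xi_i+O(\rho\sqrt v).
\]
Put $\zeta=\xi_1+\xi_2$. As $v=\sum_i(\Phi_i+\frac r2|\xi_i|^2)$, we conclude that
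\begin{equation}\label{eq:dv}
dv=\scalar{\zeta+O(\rho\sqrt v),dB}-\tfrac12(|\xi_1|^2+|\xi_2|^2)\,ds+O(\rho v)\,ds .
\end{equation}

\subsection{Step (3): a lower bound for the deficit}

Let $\chi=(\Phi_1+\Phi_2)(\rho,\cdot)=(u_1+u_2)(1-\rho,\cdot)\ge0$, so that $F(\rho)=\E e^{-\chi(B_\rho)}$. We use the easy half of the Bou\'e--Dupuis formula \cite{BD,Lehec}: for every adapted square-integrable process $\psi$,
\[
-\log\E e^{-\chi(B_\rho)}\le\E\Big[\chi\Big(B_\rho+\int_0^\rho\psi_s\,ds\Big)+\frac12\int_0^\rho|\psi_s|^2ds\Big].
\]
Write $A=A_1+A_2$ and take $\psi_s=-\int_0^sA\sigma\,dB$. Since $\sigma-\Id=-rA\sigma$, Fubini's theorem gives $B_\rho+\int_0^\rho\psi_s\,ds=X_\rho$ and $\E\int_0^\rho|\psi_s|^2ds=\E\int_0^\rho r\tr A^2\sigma^2\,ds$. We compute $\E\chi(X_\rho)$ from (\ref{eq:initial}) and (\ref{eq:dPhi}), and use $A\sigma^2+rA^2\sigma^2=(\Id-\sigma)/r$. This gives
\[
\log\frac{F(\rho)}{F(0)}\ge\frac12\,\E\int_0^\rho\frac1r\tr(p_1+p_2-\Id+\sigma)\,ds,\qquad p_i:=ra_i .
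\]
Now $\sigma=(\Id-p_2)(\Id-p_1p_2)^{-1}(\Id-p_1)$, and therefore
\[
\tr(p_1+p_2-\Id+\sigma)=\tr p_1p_2+\sum_{k\ge1}\tr\big[(p_1p_2)^k(\Id-p_1-p_2+p_1p_2)\big].
\]
Every term of the series is non-negative. Indeed $\tr(p_1p_2)^k\ge0$ for all $k$, and
\[
\tr\big[(p_1p_2)^kp_i\big]=\tr\big[p_i(p_i^{1/2}p_jp_i^{1/2})^k\big]\le\tfrac18\tr(p_1p_2)^k .
\]
This proves (\ref{eq:step3}).

\subsection{Step (4): comparison with the kernel}

We may assume that $h\not\equiv0$. Fix $\tau\in(0,\rho]$, let $s\in[0,\tau]$, and put $\eps=\tau-s$. Define
\[
Q(s,z_1,z_2):=\E h(z_1+Z_1,z_2+Z_2),
\]
where $(Z_1,Z_2)$ is centered Gaussian with $\Cov Z_i=(\frac12-s)\Id$ and cross-covariance $\eps\,\Id$. Lemma \ref{lem:Q} applies to $Q(s,\cdot)$. Moreover $Q(0,0,0)=G(\tau)$, and
\begin{equation}\label{eq:heatQ}
\partial_sQ+\tfrac12\scalar{S,\nabla^2Q}=0,\qquad S:=\begin{pmatrix}\Id&\Id\\ \Id&\Id\end{pmatrix}.
\end{equation}
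We evaluate $Q$ along the processes $z_i:=y_i+\eps\xi_j=X+r\xi_i+\eps\xi_j$, and set
\[
\ell:=-\log Q(s,z_1,z_2),\qquad U:=v+\eps\scalar{\xi_1,\xi_2},\qquad\mathcal R:=Q^{1+C_0\rho\eps}e^U .
\]
At $s=\tau$ the vectors $Z_1,Z_2$ are independent and $z_i=y_i$. So (\ref{eq:initial}) and (\ref{eq:m}) give
\[
\mathcal R_0=G(\tau)^{1+C_0\rho\tau}/F(0),\qquad\mathcal R_\tau\le\tfrac14\scalar{a_1(\tau),a_2(\tau)} .
\]
Thus (\ref{eq:step4}) will follow once we show that $\mathcal R$ is a submartingale.

We first claim that
\begin{equation}\label{eq:vl}
v\le C\ell .
\end{equation}
By (\ref{eq:h}) and Cauchy--Schwarz, $\ell\ge\frac12\sum_iu_i(t,z_i)$. The function $\sqrt{u_i(t,\cdot)}$ is $1$-Lipschitz, and $|z_i-y_i|\le\frac14\sqrt{u_j(t,y_j)}$. Hence $\sum_i\sqrt{u_i(t,y_i)}\le\frac43\sum_i\sqrt{u_i(t,z_i)}$, which proves (\ref{eq:vl}).

Next, (\ref{eq:dxi}) gives
\[
dz_i=\big(\Id-(\rho-\tau)A_j\sigma\big)dB-\zeta\,ds+(r\beta_i+\eps\beta_j)\,ds .
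\]
The quadratic variation of $(z_1,z_2)$ is therefore $(S+\rho M)\,ds$, where $\|M\|_{\rm op}\le C$ and $\|M\|\le C\sqrt\ell$. Put $\nu=(\nabla_{z_1}Q+\nabla_{z_2}Q)/Q=O(\sqrt\ell)$. By (\ref{eq:heatQ}), (\ref{eq:bounds}), (\ref{eq:vl}) and Lemma \ref{lem:Q},
\[
d\log Q=\scalar{\nu+O(\rho\sqrt\ell),dB}-\big(\tfrac12|\nu|^2+\scalar{\nu,\zeta}\big)ds+O(\rho\ell)\,ds .
\]
By (\ref{eq:dxi}) and (\ref{eq:dv}),
\[
dU=\scalar{\zeta+O(\rho\sqrt\ell),dB}-\tfrac12|\zeta|^2ds+O(\rho\ell)\,ds .
\]
Assume that $C_0\rho\le1$, so that $C_0\rho\eps\le\rho$. Then, with implied constants which do not depend on $C_0$,
\[
d\log\mathcal R=\scalar{\nu+\zeta+O(\rho\sqrt\ell),dB}-\tfrac12|\nu+\zeta|^2ds+\big(C_0\rho\ell+O(\rho\ell)\big)ds .
\]
Here the term $C_0\rho\ell$ comes from differentiating the exponent. The drift of $\mathcal R$ is thus $\mathcal R\,(C_0\rho\ell+O(\rho\ell))$, which is non-negative for a large enough universal $C_0$.

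It remains to check integrability. We have $\mathcal R\le e^{Cv}$ and $0\le\nabla^2u_i\le2\,\Id$. So $\mathcal R\le C_fe^{C_1|X|^2}$, where $C_1$ is universal and $C_f$ depends on $f_1,f_2$. As $0\le\sigma\le\Id$, we have $\E e^{\scalar{e,X_\rho}}\le e^{\rho|e|^2/2}$ for all $e$, and hence $\E e^{2C_1|X_\rho|^2}<\infty$ when $4C_1\rho<1$. By Doob's inequality, $\sup_s\mathcal R_s$ is then integrable. Taking $\rho_0=\min(\frac18,\frac1{C_0},\frac1{8C_1})$ completes the proof of Theorem \ref{thm:kernel}. \qed

\section{Proof of Lemma \ref{lem:complex}}

Let $\alpha=1$ in the general case and $\alpha=2$ in the even case. Note that $\lambda\ge1$. Set
\[
R=\rho_0/4,\qquad\eta=c_1\lambda^{-2/\alpha},\qquad p(x)=1+4C_0(\eta+x^\alpha),
\]
where $c_1<R$ is a small universal constant. We claim that
\begin{equation}\label{eq:weighted}
\int_\eta^RG(x)^{p(x)}\,(\eta/x)^2\,dx\le C\delta .
\end{equation}
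For $\alpha=1$, use the hypothesis with $\rho=\rho_0$, together with $G\le1$. For $\alpha=2$, consider $b=2^k\eta\le R$ with $k\ge0$, and use the hypothesis with $\rho=\max(4b,\rho_0\eta/b)\le\rho_0$. On $[b,2b]$ we have $\rho-x\ge\rho/2$ and $\rho x\le4(\eta+x^2)$. Hence $\int_b^{2b}G^p\le2^{k+1}\delta/\rho_0$. Multiplying by $4^{-k}$ and summing gives (\ref{eq:weighted}).

Remove from the disc $\{|z|<R\}$ the slit $[\eta,R)$, and also the slit $(-R,-\eta]$ if $\alpha=2$. Run a planar Brownian motion from $0$ until it leaves this domain. Let $\omega(x)\,dx$ be the sub-probability distribution of the modulus of the exit point, on the event that this point lies on a slit. Since $\log|G|$ is subharmonic and negative,
\[
-\lambda\le\int_\eta^R\omega\log G\,dx .
\]
Compare $\omega$ with the harmonic measure for infinite slits in the whole plane, which the map $z\mapsto\sqrt{z^\alpha-\eta^\alpha}$ turns into a Cauchy distribution. This gives
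\[
\omega(x)\le\frac1\eta\,k\Big(\frac x\eta\Big),\qquad k(y):=\frac{\alpha}{\pi y\sqrt{y^\alpha-1}} .
\]
In particular $\int(p-1)\omega\le C\eta^{\alpha/2}$. By Beurling's estimate \cite{GM}, applied in the variable $z^\alpha$, we also have $\int\omega\ge1-C\eta^{\alpha/2}$. So if $c_1$ is small enough, the density $\tilde\omega=\omega/p$ has total mass $\kappa\in[1-\frac1{2\lambda},1]$. By Jensen's inequality and (\ref{eq:weighted}),
\begin{align*}
-\lambda\le\int\tilde\omega\log G^p
&=\int\tilde\omega\log\frac{G^p\,(\eta/x)^2}{\eta\,\tilde\omega}+\int\tilde\omega\log\big(\eta\,\tilde\omega\,(x/\eta)^2\big)\\
&\le\kappa\log\frac{C\delta}{\kappa\eta}+\int_1^\infty k(y)\log^+\big(y^2k(y)\big)\,dy .
\end{align*}
The last integral is finite, and $\lambda/\kappa\le\lambda+1$. Therefore $\delta\ge c\,\eta\,e^{-\lambda}$, which is the assertion in both cases. \qed

\section{Monotonicity}

The first proof below uses the rotation $(Z,Z')\mapsto(Z\pm Z')/\sqrt2$ which underlies \cite{NT1,Milman}. Mulgund \cite[Appendix B]{Mulgund} combined self-convolution with the Central Limit Theorem to pass from symmetric rectangles to centered functions of one variable. Here a single rotation suffices, because it is applied to the derivative in $\rho$.

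\begin{proof}[Proof of Theorem \ref{thm:mono}]
Write $f(x)=f_1(x_1)f_2(x_2)$. If $0$ is not an interior point of the support of $f$, then $F_*=0$ on $[0,1)$ and there is nothing to prove.

Otherwise, for $\rho<1$ the function $\theta\mapsto\log\int fe^{\scalar{\theta,\cdot}}d\gamma_\rho$ is coercive and has a positive-definite Hessian. Its minimizer $\theta(\rho)$ is smooth in $\rho$, and the probability measure
\begin{equation}\label{eq:pi}
\pi_\rho:=F_*(\rho)^{-1}f\,e^{\scalar{\theta(\rho),\cdot}}\,\gamma_\rho
\end{equation}
is log-concave with barycenter $0$. By minimality of $\theta(\rho)$,
\[
(\log F_*)'(\rho)=\int q\,d\pi_\rho,\qquad q:=\partial_\rho\log\frac{d\gamma_\rho}{dx}.
\]
The function $q$ is a quadratic form plus a constant.

Let $Z,Z'$ be independent with law $\pi_\rho$, and put $Z^\pm=(Z\pm Z')/\sqrt2$. As $Z$ has mean zero, $\E q(Z)=\E q(Z^-)$. Given $Z^+=z$, the law of $Z^-$ is proportional to $g_1(x_1)g_2(x_2)\,\gamma_\rho$, where
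\[
g_i(x_i)=f_i\Big(\frac{z_i+x_i}{\sqrt2}\Big)f_i\Big(\frac{z_i-x_i}{\sqrt2}\Big).
\]
These functions are even and log-concave. By (\ref{eq:Royen}),
\[
\E[q(Z^-)\mid Z^+=z]=\partial_\rho\log\int g_1(x_1)g_2(x_2)\,d\gamma_\rho\ge0 .
\]
Hence $F_*$ is non-decreasing on $[0,1)$. For each fixed $\theta$, the integral in the definition of $F_*$ is continuous at $\rho=1$, by the $L^2$-continuity of the Ornstein--Uhlenbeck semi-group. So $\lim_{\rho\nearrow1}F_*(\rho)\le F_*(1)$.
\end{proof}

We shall use three standard facts about a log-concave random variable $V$ with mean $0$ and variance $\varsigma^2$ (see \cite[Chapter 2]{BGVV}). Its density is at most $C/\varsigma$. It satisfies $\E V_+^2\ge c\varsigma^2$, and hence $\E e^{V/2}\ge1+c\varsigma^2$. Finally, $\E e^{-V}\le1+C\varsigma^2$ when $\varsigma\le c$.

\begin{proof}[Proof of Proposition \ref{prop:quasi}]
Let $\delta=\log(F(1)/F(0))\le c_*\le1$, and fix $\rho\le\frac12$. Theorem \ref{thm:mono} gives $F_*(\rho)\le e^\delta F(0)$. Let $\theta=(\theta_1,\theta_2)$ and $\pi=\pi_\rho$ be as in (\ref{eq:pi}). Write $V=V_1+V_2$, where $V_i(x)=\scalar{\theta_i,x_i}$. Then
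\begin{equation}\label{eq:untilt}
F(\rho)=F_*(\rho)\int e^{-V}d\pi\le F(1)\int e^{-V}d\pi .
\end{equation}
We may assume that $\theta\ne0$. We bound the variance of $V$, first under $\mu:=f\gamma_0/F(0)$ and then under $\pi$.

Let $\Lambda$ be the logarithmic Laplace transform of $\mu$, and let $\Lambda^*$ be its Legendre transform. As $\mu$ is centered and $\nabla^2\Lambda\le\Id$, we have $\Lambda^*(z)\ge|z|^2/2$. Translate by $z\in\R^{2n}$ in the integral $F_*(\rho)=\int fe^Vd\gamma_\rho$, noting that the covariance of $\gamma_\rho$ is at least $\frac12\Id$. Applying Theorem \ref{thm:mono} to the functions $f_i(\cdot+z_i)$, we get
\[
F_*(\rho)\ge e^{V(z)-|z|^2}\inf_{\theta'}\int f(x+z)e^{\scalar{\theta',x}}d\gamma_0
=F(0)\,e^{V(z)-|z|^2/2-\Lambda^*(z)}\ge F(0)\,e^{V(z)-2\Lambda^*(z)}.
\]
Taking the supremum over $z$ gives $2\Lambda(\theta/2)\le\delta$. Hence
\[
b^2:=\Var_\mu V=\int(V_1^2+V_2^2)\,d\mu\le C\delta .
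\]

Now apply Theorem \ref{thm:mono} to the functions $f_ie^{-V_i^2/b^2}$. Since $V^2\le2(V_1^2+V_2^2)$,
\[
F_*(\rho)\int e^{-V^2/2b^2}d\pi\ge F(0)\inf_{\theta'}\int e^{\scalar{\theta',x}-(V_1^2+V_2^2)/b^2}d\mu\ge F(0)/e ,
\]
where the last step is Jensen's inequality. So $\int e^{-V^2/2b^2}d\pi\ge e^{-2}$. The density bound for $V$ under $\pi$ then gives $\Var_\pi V\le Cb^2\le C'\delta$.

If $c_*$ is small enough, it follows that $\int e^{-V}d\pi\le1+C\delta$. By (\ref{eq:untilt}),
\[
F(\rho)-F(0)\le\Delta+C\delta F(1)\le C'\Delta .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:mult}}

We first show that every centered pair with $H>0$ satisfies
\begin{equation}\label{eq:mult0}
\log\frac{F(\rho_0)}{F(0)}\ge c\,\frac{w^2}{H}.
\end{equation}
Consider the process of Section \ref{sec:kernel} with $\rho=\rho_0$. By (\ref{eq:dv}) and Gronwall's lemma, $\E v_s\le CH$. By (\ref{eq:dxi}), $dy_i=J_i\sigma\,dB+(r\beta_i-\xi_i)\,ds$. Differentiating the equation for $u_i$ twice and applying It\^o's formula, we find
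\[
da_i=\nabla^3u_i\cdot(J_i\sigma\,dB)+\big(a_i^2+r\,\nabla^3u_i\cdot\beta_i+\tfrac12\nabla^4u_i\cdot E_i\big)ds .
\]
We have $\scalar{a_i^2,a_j}\ge0$. By Lemma \ref{lem:u} and (\ref{eq:bounds}), the other two drift terms have inner product $O(v)$ with $a_j$. The rate of the covariation of $a_1$ and $a_2$ is at most $C\|\nabla^3u_1\|\|\nabla^3u_2\|=O(v)$ in absolute value. Consequently
\[
\E\scalar{a_1(s),a_2(s)}\ge w-C_2Hs ,
\]
where we may take $C_2\ge2/\rho_0$. The right-hand side is at least $w/2$ for $s\le w/(2C_2H)$, and this threshold is at most $\rho_0/2$ because $w\le2H$. As the integrand in (\ref{eq:step3}) is non-negative, (\ref{eq:mult0}) follows.

For even functions we are done, by (\ref{eq:Royen}). In general we must replace $F(\rho_0)$ by $F_*(\rho_0)$. For this we use the slicing device of Ammari \cite{Ammari}. Let
\[
\mathcal H_N=\Big\{(x^1,\dots,x^N)\in(\R^n)^N:\ \sum_kx^k=0\Big\},
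\]
and let $f_i^N$ be the restriction of $\prod_kf_i(x^k)$ to the Euclidean space $\mathcal H_N$. These functions are log-concave with values in $[0,1]$, and they are centered by permutation invariance. Denote the associated quantities by $F_N,H_N,w_N$.

Let $\rho<1$, and let $p_N$ be the density of $N^{-1/2}\sum_{k\le N}Z^k$, where the $Z^k$ are independent with law $\pi_\rho$. The tilts in (\ref{eq:pi}) cancel on $\mathcal H_N\times\mathcal H_N$, and so
\[
F_N(\rho)=F_*(\rho)^N\,p_N(0)\Big/\frac{d\gamma_\rho}{dx}(0).
\]
Since $\pi_\rho$ is centered and has a bounded density, $p_N$ converges uniformly to a centered Gaussian density, by the local Central Limit Theorem \cite[Section XV.5]{Feller}. Hence $\frac1N\log F_N(\rho)\to\log F_*(\rho)$. In particular $H_N/N\to H$.

Let $\varphi_i$ be the probability density proportional to $f_i\gamma$. Under the normalized Gaussian measure on $\mathcal H_N$ weighted by $f_i^N$, the coordinate $x^1$ has density $\varphi_i(x)\,\varphi_i^{*(N-1)}(-x)/\varphi_i^{*N}(0)$. By the same theorem, the ratio here is uniformly bounded and tends to $1$ pointwise. So the covariance $\Gamma_{i,N}$ of $x^1$ tends to $\Gamma_{f_i}$. By exchangeability, the full covariance on $\mathcal H_N\cong\R^n\otimes\R^{N-1}$ is $\frac N{N-1}\Gamma_{i,N}\otimes\Id$. Therefore $w_N/N\to w$.

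Apply (\ref{eq:mult0}) to $f_1^N,f_2^N$, divide by $N$, and let $N\to\infty$. We obtain $F_*(\rho_0)\ge F(0)e^{cw^2/H}$. Theorem \ref{thm:mono} gives $F(1)\ge F_*(\rho_0)$, and the proof is complete. \qed

\section{Comparison with the approach of De--Nadimpalli--Servedio}

\subsection{Where the logarithm is saved}

The argument of \cite{DNS} applies an extremal inequality for power series directly to $F$. For even functions, $F$ is a power series in $\rho^2$, and (\ref{eq:Royen}) controls it on an interval with the origin as an endpoint. A bounded analytic function which is small on such an interval is controlled at distance $\lambda^{-2}$ beyond the endpoint, and this is the source of $\log^2$.

Theorem \ref{thm:kernel} transfers the smallness of the deficit to a function $G$ whose \emph{value} at the origin is at least $W/16$. Evenness makes the origin an interior point of the interval on which $G$ is small, and there the relevant scale is $\lambda^{-1}$. It matters that the exponent $1+C_0\rho x$ improves as $\rho$ decreases. With a single value of $\rho$ we would have $p(x)-1\simeq x$, and the estimate of $\int(p-1)\omega$ in the even case would lose a factor $\log\lambda$.

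\subsection{What remains open}

We have not determined the optimal power of the logarithm in the bound for $\Delta(f_1,f_2)$ alone when neither function is even. By Theorem \ref{thm:main} and the example following it, this power lies between $1$ and $2$. The first inequality in (\ref{eq:centered}) shows that the power $1$ is valid for at least one of the pairs $(f_1,f_2)$ and $(f_1,\check f_2)$. To obtain it for both by the present method, one would have to control $G$ on a short interval to the left of the origin in terms of its values on the right, and we do not know how to do this.

\end{document}
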